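# Polynomial convergence bounds for Iterative Markovian Fitting at every noise level: a coupling approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative Markovian Fitting (IMF), the scheme behind Schrödinger bridge matching, is a leading method for entropic optimal transport in high dimension. Its known convergence rates on $\mathbb R^d$ need a large time horizon $T$, whereas optimal transport is recovered as $T\to0$. We prove that for strongly log-concave marginals and every $T>0$, IMF reaches relative entropy $\delta$ in a number of iterations polynomial in $d$, $1/T$ and $\log(1/\delta)$. For bounded supports the convergence is exponential, with a rate polynomial in $T$. The same argument proves the projected logarithmic Sobolev inequality of Conforti, Lacker and Pal for every regularization. Some geometric assumption is necessary: on the torus IMF always converges exponentially, but it can need $e^{c/T}$ iterations even for uniform marginals. The proof shows that a step which dissipates little entropy has a drift that is almost a martingale, and then couples that step with the Schrödinger bridge.

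**Keywords:** optimal transport, Schrödinger bridge, Iterative Markovian Fitting, rectified flow, coupling

## 1. Introduction

Optimal transport (OT) seeks the coupling of two probability measures $\mu,\nu$ on $\mathbb R^d$ with the smallest mean squared displacement. In computations it is usually replaced by the entropic problem
$$\inf_{\pi\in\Pi(\mu,\nu)}\Big\{\frac12\int|x-y|^2\,d\pi+T\,\mathrm{KL}(\pi\mid\mu\otimes\nu)\Big\}.\tag{1}$$
The solution $\pi^\star$ is the endpoint law of the Schrödinger bridge $\mathrm P^\star$. This is the process with marginals $\mu,\nu$ at times $0,T$ that is closest in entropy to Brownian motion (Léonard, 2014). To approximate OT one must take $T$ small.

Greco, Noble, Conforti and Durmus (2023) used this dynamic picture, with a coupling of controlled diffusions, to prove exponential convergence of Sinkhorn's algorithm on the torus. Their rate is exponentially small in $1/T$. Rates polynomial in $T$ have since been obtained (Chizat et al., 2026; Chiarini et al., 2024).

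In high dimension, bridges are now often computed by a different scheme, Iterative Markovian Fitting (Shi et al., 2023; Peluchetti, 2023). One joins the current pairs $(X_0,X_T)$ by Brownian bridges, learns a Markovian drift by regression, and simulates it to get new pairs. Without noise this is rectified flow (Liu et al., 2023). Gentiloni Silveri, Conforti and Durmus (2025) proved exponential convergence of IMF for sufficiently large $T$. We address the regime relevant to OT, which their theorem leaves open.

**Contributions.** For strongly log-concave marginals and every $T$, we prove that IMF has polynomial iteration complexity. It follows that noisy rectification approximates unregularized OT in polynomially many steps. We also prove the logarithmic Sobolev inequality on the set of couplings for every $T$. On the torus, we show that the worst-case convergence time of IMF is exponential in $1/T$.

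**Outline of the work.** Section 2 states the results and Section 3 discusses the rates. Section 4 compares them with earlier work. Section 5 derives the results on $\mathbb R^d$ from three estimates, which are proved in the appendices.

**Notation.** $\Pi(\mu,\nu)$ is the set of couplings, and $W_2$ is the quadratic Wasserstein distance. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\|\cdot\|=\|\cdot\|_2$. The canonical process is $(X_t)$, with filtration $(\mathcal F_t)$. The letter $C$ denotes universal constants. Measures are identified with their densities.

## 2. Theoretical framework and main results

**Setting and IMF iterates.** For $\pi\in\Pi(\mu,\nu)$, let $\mathrm P^\pi$ be the path law obtained by drawing $(X_0,X_T)\sim\pi$ and joining the two points by a Brownian bridge. Let $\mu_t$ be the density of $X_t$ under $\mathrm P^\pi$. For $0<t<T$ set
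$$v_t(z)=\mathbb E^\pi\Big[\frac{X_T-z}{T-t}\,\Big|\,X_t=z\Big],\qquad \tilde v_t(z)=\mathbb E^\pi\Big[\frac{X_0-z}{t}\,\Big|\,X_t=z\Big].$$
The *Markovian projection* $\mathrm M^\pi$ is the law of the solution of
$$dX_t=v_t(X_t)\,dt+dB_t,\qquad X_0\sim\mu.\tag{2}$$
The IMF iterate $\pi^{n+1}$ is the law of $(X_0,X_T)$ under $\mathrm M^{\pi^n}$. We measure the error by $\mathcal H(\pi)=\mathrm{KL}(\pi\mid\pi^\star)$, and always assume $\mathcal H(\pi^0)<\infty$.

We use the following standard facts. If $\mathcal H(\pi)<\infty$, then $\int_0^T\|v_t(X_t)\|^2dt<\infty$, and (2) has a weak solution with marginals $\mu_t$ (Brunick and Shreve, 2013). By Girsanov's theorem it is the only solution with finite energy, and it is Markov. Its time reversal is a diffusion with drift $\nabla\log\mu_t-v_t=\tilde v_t$ (Föllmer, 1985; Cattiaux et al., 2023). Thus Markovian projection commutes with time reversal, and every iterate lies in $\Pi(\mu,\nu)$.

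**Assumption 1.** $\mu=e^{-U_\mu}$ and $\nu=e^{-U_\nu}$, where $U_\mu,U_\nu:\mathbb R^d\to(-\infty,\infty]$ are lower semicontinuous and $\alpha$-strongly convex. Both densities have finite Fisher information, that is, $\sqrt\mu,\sqrt\nu\in H^1(\mathbb R^d)$. Finally, $\theta:=\alpha T\le1$.

The last condition is no restriction, since $\alpha$ may be decreased. No constant below depends on the Fisher informations.

There are integrable convex functions $f,g$ with $\pi^\star=e^{(x\cdot y-f(x)-g(y))/T}\,\mu\otimes\nu$ (Nutz, 2021). The conditional means of $\pi^\star$ are
$$b^\star(x)=\mathbb E[Y\mid X=x]=\nabla f(x),\qquad a^\star(y)=\mathbb E[X\mid Y=y]=\nabla g(y).$$
Let $\Lambda\in[1,1/\theta]$ be a Lipschitz constant for both maps. The choice $\Lambda=1/\theta$ is always valid, by the Brascamp–Lieb inequality applied to $\nabla^2f=\mathrm{Cov}(Y\mid X)/T$. If $U_\mu,U_\nu\in C^2(\mathbb R^d)$ have Hessians at most $\bar\alpha I$, one may take $\Lambda\le\sqrt{\bar\alpha/\alpha}$ (Chewi and Pooladian, 2023).

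**Theorem 1.** *Let Assumption 1 hold.*

*(i) For all $n\ge0$ and $\ell\ge0$,*
$$\mathcal H(\pi^n)\le\exp\Big(-\frac{\theta^3\,n}{C\Lambda(d+\ell)}\Big)\,\mathcal H(\pi^0)+\frac{C\Lambda d^2}{\theta^4}\,e^{-\ell}.$$
*In particular, if $\pi^0=\mu\otimes\nu$ and $\delta\in(0,1]$, then $\mathcal H(\pi^n)\le\delta$ as soon as*
$$n\ge C\Lambda\,\theta^{-3}(d+\mathsf l)\,\mathsf l,\qquad \mathsf l=\log\frac{2d}{\theta\delta}.$$

*(ii) If each marginal is supported in a ball of radius $R$, then*
$$\mathcal H(\pi^{n+1})\le\Big(1+\frac{\alpha^2T^3}{4000\,\Lambda R^2}\Big)^{-1}\mathcal H(\pi^n).$$

**Corollary 2.** *Let $\delta\in(0,1]$, $T=\delta/(8\alpha)$ and $\pi^0=\mu\otimes\nu$. Under Assumption 1, every $n\ge C\delta^{-4}(d+\log\frac2\delta)\log\frac2\delta$ satisfies*
$$\int|x-y|^2\,d\pi^n\le W_2^2(\mu,\nu)+\delta\,\frac d\alpha .$$

The next result concerns the projected Fisher information of Conforti, Lacker and Pal (2023). For $(X,Y)\sim\pi$ it is
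$$\bar I(\pi)=\Big\|\nabla_x\log\pi(Y|X)-\frac{Y-\mathbb E[Y|X]}T\Big\|^2+\Big\|\nabla_y\log\pi(X|Y)-\frac{X-\mathbb E[X|Y]}T\Big\|^2.$$

**Theorem 3.** *Under Assumption 1, every $\pi\in\Pi(\mu,\nu)$ with finite Fisher information satisfies*
$$\mathcal H(\pi)\le\frac{250\,\Lambda}{\alpha^2T}\,\bar I(\pi).$$

Their projected Langevin dynamics obeys the energy identity $\frac d{dt}\mathcal H=-T\bar I$. Whenever this identity holds, Theorem 3 gives exponential convergence at the dimension-free rate $\theta^2/(250\Lambda)$.

On the torus $\mathbb T_L^d=\mathbb R^d/L\mathbb Z^d$, IMF is defined in the same way from the Brownian bridges of the torus.

**Theorem 4.** *Let $T\le L^2$.*

*(i) For all marginals of finite entropy on $\mathbb T^d_L$, we have $\mathcal H(\pi^{n+1})\le(1-e^{-2dL^2/T})\,\mathcal H(\pi^n)$.*

*(ii) For uniform marginals there is a smooth $\pi^0$ with $\lim_n\mathcal H(\pi^n)^{1/n}\ge1-24\,e^{-L^2/(16T)}$.*

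## 3. Explicit convergence rates and discussion

Up to logarithms, Theorem 1 gives $d\,(\alpha T)^{-4}$ iterations in general and $d\sqrt{\bar\alpha/\alpha}\,(\alpha T)^{-3}$ iterations under two-sided Hessian bounds. Some power of $1/T$ is unavoidable.

**Proposition 5.** *Let $\mu=\nu$ be the standard Gaussian on $\mathbb R^2$, and let $T\le1$. There is a Gaussian $\pi^0$ with $\liminf_n\mathcal H(\pi^n)^{1/n}\ge1-2T$.*

We do not claim that the exponents $3$ and $4$ are optimal. For unbounded supports, Theorem 1 gives a stretched exponential rate, that is, a complexity of order $\log^2(1/\delta)$. We do not know whether the square is necessary. All results concern exact iterates, so the error made in learning $v_t$ is not covered.

The slowdown in Theorem 4(ii) is topological. On the torus a constant drift is locally a gradient but not globally one, and IMF detects this only through paths that wind around. Sinkhorn's algorithm solves the same instance in one step.

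## 4. Comparison with existing literature and original contributions

Shi et al. (2023) and Peluchetti (2023) proved convergence of IMF without a rate. Sokolov and Korotin (2025) obtained an exponential rate on finite state spaces, and Kholkin et al. (2024) analysed a hybrid scheme for Gaussian marginals.

The closest work is Gentiloni Silveri et al. (2025). It gives exponential convergence for log-concave and weakly log-concave marginals once $T$ exceeds a threshold. We treat only the strongly log-concave case with a Brownian reference, but we need no threshold. Likewise, Conforti et al. (2023) prove their inequality for more general marginals and costs, but only for large regularization.

Without noise, rectified flow has fixed points that are not optimal (Hertrich et al., 2025). For Sinkhorn's algorithm, Chiarini et al. (2024) give rates polynomial in $T$ for log-concave marginals and on compact manifolds. Theorem 4(ii) shows that the second of these results has no analogue for IMF.

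**Original contribution.** To our knowledge, the following are new.

- Theorem 1 and Corollary 2, which give a polynomial iteration bound for IMF on $\mathbb R^d$ at small noise, beyond Gaussian marginals.
- Theorem 3 for small $T$, and the exponential slowdown on the torus.
- Proposition 9, a dimension-free rigidity estimate for diffusions whose forward and backward drifts are almost martingales.

Several ingredients are borrowed. The martingale property of entropy-minimizing drifts and their synchronous coupling come from Föllmer (1985) and Lehec (2013). Stress terms appear in the conservation laws of reciprocal diffusions (Krener, 1997). The forward–backward decomposition is due to Lyons and Zheng (1988). The infima in Appendix A are integrated versions of the function of Fitzpatrick (1988). Passing a convexity estimate from one marginal to the other is inspired by Fathi et al. (2020).

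## 5. Main steps of the proof

Write $\tau=T-t$. Under $\mathrm P^\pi$, the drift of $X$ in its own filtration is $u_t=\mathbb E^\pi[(X_T-X_t)/\tau\mid X_0,X_t]$. Define the *dissipation*
$$D(\pi)=\frac12\int_0^T\|w_t\|^2\,dt,\qquad w_t=u_t-v_t(X_t).$$

Let $\mathrm W$ be the Wiener measure started from $\mu$. Let $\mathrm Q$ be a path law of finite entropy, with endpoint marginals $\mu,\nu$ and drift $\beta_t$. Föllmer's formula gives $\mathrm{KL}(\mathrm Q\mid\mathrm W)=\frac12\int_0^T\|\beta_t\|^2dt$. Since $\log(d\mathrm P^\star/d\mathrm W)$ is a sum of integrable functions of $X_0$ and of $X_T$,
$$\mathrm{KL}(\mathrm Q\mid\mathrm P^\star)=\frac12\int_0^T\|\beta_t\|^2dt-\mathrm{KL}(\mathrm P^\star\mid\mathrm W).\tag{3}$$

**Lemma 6.** *We have $\mathcal H(\pi)=D(\pi)+\mathrm{KL}(\mathrm M^\pi\mid\mathrm P^\star)$, and $D(\pi)$ is invariant under time reversal.*

*Proof.* Apply (3) to $\mathrm P^\pi$ and to $\mathrm M^\pi$. Then use $\mathrm{KL}(\mathrm P^\pi\mid\mathrm P^\star)=\mathcal H(\pi)$ and $\|u_t\|^2=\|v_t(X_t)\|^2+\|w_t\|^2$. Both entropies in the statement are invariant under time reversal. ∎

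This identity is known (Shi et al., 2023). The task is to bound $\mathrm{KL}(\mathrm M^\pi\mid\mathrm P^\star)$ by $D(\pi)$. We do so through the following notion.

**Definition 7.** Given vector fields $b\in L^2(\mu)$ and $a\in L^2(\nu)$, put
$$v_0(x)=\frac{b(x)-x}T,\qquad v_T(y)=\frac{y-a(y)}T-\nabla U_\nu(y).$$
A law $\mathrm Q$ as above is *forward $\epsilon$-straight for $(b,a)$* if the martingale $N_t=\mathbb E^{\mathrm Q}[v_T(X_T)\mid\mathcal F_t]$ satisfies
$$\|v_0(X_0)-N_0\|\le\epsilon,\qquad \|\beta_t-N_t\|\le\epsilon\quad\text{for a.e. }t.$$
It is *$\epsilon$-straight* if, in addition, its time reversal is forward $\epsilon$-straight for $(a,b)$, with $\mu$ and $\nu$ exchanged.

The failure of $\mathrm M^\pi$ to be straight is measured by the *stress* and its energy,
$$\mathsf S_t(z)=\frac{\mathrm{Cov}^\pi(X_0,X_T\mid X_t=z)}{t\,\tau},\qquad \mathcal E(\pi)=\int_0^T\|\mathsf S_t(X_t)\|^2dt.$$

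**Lemma 8.** *$\mathrm M^\pi$ is $\sqrt{\mathcal E(\pi)}$-straight for $b=\mathbb E^\pi[X_T\mid X_0=\cdot\,]$ and $a=\mathbb E^\pi[X_0\mid X_T=\cdot\,]$.*

Under $\mathrm P^\star$ the endpoints are conditionally independent given $X_t$. Hence $\mathrm P^\star=\mathrm M^{\pi^\star}$ and $\mathcal E(\pi^\star)=0$, so $\mathrm P^\star$ is $0$-straight for $(b^\star,a^\star)$. The key estimate is a quantitative converse.

**Proposition 9.** *If $\mathrm Q$ is $\epsilon$-straight for some $(b,a)$, then*
$$\mathrm{KL}(\mathrm Q\mid\mathrm P^\star)\le\frac{250\,\Lambda}{\alpha^2T}\,\epsilon^2 .$$

**Lemma 10.** *For every $\ell\ge0$,*
$$\mathcal E(\pi)\le\frac C{\alpha T^2}\Big[(d+\ell)\,D(\pi)+\frac{d^2}\theta e^{-\ell}\Big].$$
*If each marginal is supported in a ball of radius $R$, then $\mathcal E(\pi)\le16R^2D(\pi)/T^2$.*

**Proof of Theorem 1.** Let $h_n=\mathrm{KL}(\mathrm M^{\pi^n}\mid\mathrm P^\star)$, so that $\mathcal H(\pi^{n+1})\le h_n$ by data processing. Lemma 8, Proposition 9 and Lemma 10 give $h_n\le\Xi\,D(\pi^n)+\eta$, where
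$$\Xi=C\Lambda\theta^{-3}(d+\ell),\qquad \eta=C\Lambda d^2\theta^{-4}e^{-\ell}.$$
In case (ii) we may take $\Xi=4000\Lambda R^2/(\alpha^2T^3)$ and $\eta=0$. Substituting $D(\pi^n)=\mathcal H(\pi^n)-h_n$ yields
$$\mathcal H(\pi^{n+1})\le\frac{\Xi\,\mathcal H(\pi^n)+\eta}{1+\Xi}.$$
This proves (ii), and by iteration $\mathcal H(\pi^n)\le(1+1/\Xi)^{-n}\mathcal H(\pi^0)+\eta$.

It remains to bound the initial error. The quantity $T\mathcal H(\pi)$ is the excess of the objective in (1) over its minimum. Each marginal has total variance at most $d/\alpha$, so
$$\mathcal H(\mu\otimes\nu)\le T^{-1}\operatorname{tr}\mathrm{Cov}^{\pi^\star}(X,Y)\le d/\theta.$$
The choice $\ell=C\mathsf l$ gives the stated complexity. ∎

**Proof of Corollary 2.** Here $\theta=\delta/8$. Theorem 1(i) with $\ell=C\log(2d/\delta)$ gives $\mathcal H(\pi^n)\le d$.

Let $\bar g=g+TU_\nu$, let $\bar g^*$ be its Legendre transform, and put $G(x,y)=(\bar g(y)+\bar g^*(x)-x\cdot y)/T\ge0$. Then $\pi^\star(dy|x)\propto e^{-G(x,y)}dy$. The function $G(x,\cdot)$ is convex and vanishes at some $y_0$, so $G(x,\frac{y+y_0}2)\le\frac12G(x,y)$. Hence $\int e^{-G/2}dy\le2^d\int e^{-G}dy$, and $\int e^{G/2}d\pi^\star\le2^d$.

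The entropy inequality now gives $\int G\,d\pi^n\le2\mathcal H(\pi^n)+2d\log2\le4d$. If $\pi_{\rm opt}$ is an optimal plan, then
$$\int|x-y|^2d\pi^n-W_2^2(\mu,\nu)=2T\int G\,d(\pi^n-\pi_{\rm opt})\le8Td=\delta d/\alpha.\qquad∎$$

**Proof of Theorem 3.** Let $a,b$ be the conditional means of $\pi$, and put $u_T=\nabla_y\log\pi(X_0,X_T)+(X_T-X_0)/T$. Let $q_t(z|x,y)$ be the density of the Brownian bridge at time $t$. Given $X_0=x$ and $X_t=z$, the density of $X_T$ is proportional to $\pi(x,y)q_t(z|x,y)$, and
$$\nabla_y\log q_t=\frac{z-y}\tau+\frac{y-x}T.$$
A score has mean zero, so $u_t=\mathbb E[u_T\mid\mathcal F_t]$. Similarly $v_0(X_0)=\mathbb E[u_T\mid X_0]$. Moreover,
$$u_T-v_T(X_T)=\nabla_y\log\pi(X_0|X_T)-\frac{X_0-a(X_T)}T,$$
which has norm at most $\sqrt{\bar I(\pi)}$. The same holds after time reversal. Thus $\mathrm P^\pi$ is $\sqrt{\bar I(\pi)}$-straight, and Proposition 9 applies. ∎

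## 6. Conclusion

For strongly log-concave marginals, IMF converges in polynomially many steps at every noise level. On the torus it can be exponentially slow. Open questions include the optimal power of $T$, the weakly log-concave case at small noise, and the effect of learning errors.

## Organisation of the supplementary

Appendix A proves Proposition 9. Appendix B proves Lemmas 8 and 10, independently of Appendix A. Appendix C proves Theorem 4 and Proposition 5.

## Appendix A. Synchronous coupling with the Schrödinger bridge

We may assume $\epsilon>0$.

**Step 1: choice of the direction of time.** For a coupling $(X,\bar X)$ of $\mu$ with itself, and a coupling $(Y,\bar Y)$ of $\nu$ with itself, put
$$Q_\mu=\mathbb E\langle X-\bar X,\,b(X)-b^\star(\bar X)\rangle,\qquad Q_\nu=\mathbb E\langle Y-\bar Y,\,a(Y)-a^\star(\bar Y)\rangle.$$
Define, with infima over all such couplings,
$$\mathcal G_\mu=\inf\Big\{Q_\mu+\frac\theta2\|X-\bar X\|^2\Big\},\qquad \mathcal G_\nu=\inf\Big\{Q_\nu+\frac\theta2\|Y-\bar Y\|^2\Big\}.$$
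Both are finite, since all four fields are square integrable. The hypothesis and the conclusion are invariant under time reversal, so we may assume $\mathcal G_\mu\le\mathcal G_\nu$. Choose $(X_0,\bar X_0)$ attaining $\mathcal G_\mu$ up to $\eta=T\epsilon^2/\alpha$.

**Step 2: the coupling.** Take a Brownian motion $B$ independent of $(X_0,\bar X_0)$. Given these, draw $X\sim\mathrm Q$ and $\bar X\sim\mathrm P^\star$ independently, each from its conditional law given its starting point and its driving noise $B$. This is the Yamada–Watanabe gluing. The conditional law of $\bar X_{[0,t]}$ given the whole path $X$ depends only on $X_{[0,t]}$, and symmetrically. So martingales of either process remain martingales in the joint filtration.

Since $\mathrm P^\star$ is $0$-straight, the drift of $\bar X$ is its martingale $\bar N_t$, and $\bar N_0=(b^\star(\bar X_0)-\bar X_0)/T$. Set
$$\Delta_t=X_t-\bar X_t,\qquad K_t=N_t-\bar N_t,\qquad Z_t=\beta_t-N_t\ \ (t>0),\qquad Z_0=v_0(X_0)-N_0.$$
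Then $K$ is a martingale, $\|Z_t\|\le\epsilon$, and $\dot\Delta_t=K_t+Z_t$. Put $\Gamma=\Delta_T-\Delta_0$ and $\rho^2=\|\Delta_0\|^2+\|\Delta_T\|^2$.

From now on $Q_\mu$ and $Q_\nu$ refer to $(X_0,\bar X_0)$ and $(X_T,\bar X_T)$. By Step 1,
$$Q_\nu+\frac\theta2\|\Delta_T\|^2\ge\mathcal G_\nu\ge\mathcal G_\mu\ge Q_\mu+\frac\theta2\|\Delta_0\|^2-\eta.\tag{4}$$

**Step 3: the endpoints are close.** The definitions of $v_0$ and $v_T$, and the strong convexity of $U_\nu$, give
$$Q_\mu=\|\Delta_0\|^2+T\,\mathbb E\langle\Delta_0,K_0+Z_0\rangle,\tag{5}$$
$$Q_\nu+\theta\|\Delta_T\|^2\le\|\Delta_T\|^2-T\,\mathbb E\langle\Delta_T,K_T\rangle.\tag{6}$$
Since $K$ is a martingale,
$$\big|\mathbb E\langle\Delta_0,\Gamma\rangle-T\,\mathbb E\langle\Delta_0,K_0\rangle\big|\le T\epsilon\|\Delta_0\|,\tag{7}$$
$$\mathbb E\langle\Delta_T,K_T\rangle=\mathbb E\langle\Delta_0,K_0\rangle+\int_0^T\mathbb E\langle\dot\Delta_t,K_t\rangle\,dt.\tag{8}$$
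We have $\langle\dot\Delta,K\rangle=|\dot\Delta-Z/2|^2-|Z|^2/4$. Jensen's inequality in time therefore gives
$$T\int_0^T\mathbb E\langle\dot\Delta_t,K_t\rangle\,dt\ge\Big\|\Gamma-\frac12\int_0^TZ_t\,dt\Big\|^2-\frac{T^2\epsilon^2}4\ge\|\Gamma\|^2-T\epsilon\|\Gamma\|-\frac{T^2\epsilon^2}4.$$
Insert this and (8) into (6). Then use $\|\Delta_T\|^2-\|\Gamma\|^2=\|\Delta_0\|^2+2\mathbb E\langle\Delta_0,\Gamma\rangle$, followed by (7) and (5):
$$\begin{aligned}Q_\nu+\theta\|\Delta_T\|^2&\le\|\Delta_0\|^2+T\,\mathbb E\langle\Delta_0,K_0\rangle+2T\epsilon\|\Delta_0\|+T\epsilon\|\Gamma\|+\frac{T^2\epsilon^2}4\\&\le Q_\mu+T\epsilon\big(4\|\Delta_0\|+\|\Delta_T\|\big)+\frac{T^2\epsilon^2}4.\end{aligned}$$
Combining this with (4) eliminates $Q_\mu$ and $Q_\nu$:
$$\frac\theta2\rho^2\le\sqrt{17}\,T\epsilon\rho+\frac{T^2\epsilon^2}4+\eta.$$
So $r=\alpha\rho/\epsilon$ satisfies $r^2/2\le\sqrt{17}\,r+5/4$, whence
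$$\rho\le9\epsilon/\alpha.\tag{9}$$

**Step 4: from distance to entropy.** By (3), and because $\bar N=\beta-\dot\Delta$,
$$\mathrm{KL}(\mathrm Q\mid\mathrm P^\star)=\frac12\int_0^T\big(\|\beta_t\|^2-\|\bar N_t\|^2\big)dt=\int_0^T\Big(\mathbb E\langle N_t+Z_t,\dot\Delta_t\rangle-\frac12\|\dot\Delta_t\|^2\Big)dt.$$
Young's inequality and the martingale property of $N$ give
$$\mathrm{KL}(\mathrm Q\mid\mathrm P^\star)\le\mathbb E\langle N_T,\Delta_T\rangle-\mathbb E\langle N_0,\Delta_0\rangle+T\epsilon^2/2.$$

The variables $X_T$ and $\bar X_T$ have the same law. This has three consequences:

- $\mathbb E\langle X_T,\Delta_T\rangle=\frac12\|\Delta_T\|^2$.
- $\mathbb E\langle\nabla U_\nu(X_T),\Delta_T\rangle\ge\mathbb E[U_\nu(X_T)-U_\nu(\bar X_T)]=0$, by convexity.
- $0=\mathbb E[g(X_T)-g(\bar X_T)]\le\mathbb E\langle a^\star(\bar X_T),\Delta_T\rangle+\frac\Lambda2\|\Delta_T\|^2$, since $\nabla g=a^\star$ is $\Lambda$-Lipschitz.

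As $TN_T=X_T-a(X_T)-T\nabla U_\nu(X_T)$, we obtain
$$T\,\mathbb E\langle N_T,\Delta_T\rangle\le\frac{1+\Lambda}2\|\Delta_T\|^2-Q_\nu.$$
The same argument at time $0$, with $-TN_0=X_0-b(X_0)+TZ_0$, gives
$$-T\,\mathbb E\langle N_0,\Delta_0\rangle\le\frac{1+\Lambda}2\|\Delta_0\|^2-Q_\mu+T\epsilon\rho.$$
By (5) and (7), $Q_\mu\ge\mathbb E\langle\Delta_0,\Delta_T\rangle-2T\epsilon\rho\ge-\rho^2/2-2T\epsilon\rho$. By (4), $Q_\nu\ge Q_\mu-\rho^2/2-\eta$. Altogether,
$$T\,\mathrm{KL}(\mathrm Q\mid\mathrm P^\star)\le\Big(2+\frac\Lambda2\Big)\rho^2+5T\epsilon\rho+\eta+\frac{T^2\epsilon^2}2.$$
By (9) and $T\le1/\alpha$, the right side is at most $(208.5+40.5\Lambda)\,\epsilon^2/\alpha^2\le250\Lambda\epsilon^2/\alpha^2$. ∎

## Appendix B. Proofs of Lemmas 8 and 10

### B.1. An equation for conditional expectations

Let $\chi=\chi(X_0,X_T)$ be a scalar function of polynomial growth. Under $\mathrm P^\pi$ define
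$$h_t(z)=\mathbb E[\chi\mid X_t=z],\qquad \mathsf A_t=\frac{\mathrm{Cov}(X_0,\chi\mid X_t=z)}t,\qquad \mathsf B_t=\frac{\mathrm{Cov}(X_T,\chi\mid X_t=z)}\tau.$$
These functions are smooth for $0<t<T$. They and their derivatives are polynomials in conditional moments, so they lie in every $L^p(\mu_t)$, locally uniformly in $t$. This justifies the integrations by parts below.

The bridge density satisfies
$$\nabla_z\log q_t=\frac{x-z}t+\frac{y-z}\tau,\qquad \partial_tq_t=-\operatorname{div}\Big(\frac{y-z}\tau\,q_t\Big)+\frac12\nabla^2\!:\!(q_tI).$$
In the rest of this subsection $\Delta$ denotes the Laplacian, so the last term is $\frac12\Delta q_t$. The first identity gives $\nabla h=\mathsf A+\mathsf B$. The second gives
$$\partial_t(\mu_th)=-\operatorname{div}\big(\mu_t(hv+\mathsf B)\big)+\tfrac12\Delta(\mu_th).$$
Subtract $h\,\partial_t\mu_t$ and use $\nabla\mu_t\cdot\nabla h=\operatorname{div}(\mu_t\nabla h)-\mu_t\Delta h$. The result is
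$$\big(\partial_t+v\cdot\nabla+\tfrac12\Delta\big)h=\mu_t^{-1}\operatorname{div}(\mu_t\mathsf A).\tag{10}$$
Consequently,
$$\frac d{dt}\|h_t(X_t)\|^2=\mathbb E\big[|\nabla h|^2-2\mathsf A\cdot\nabla h\big]=\|\mathsf B_t(X_t)\|^2-\|\mathsf A_t(X_t)\|^2.\tag{11}$$
Take $\chi=X_T^i$ in (10), so that $v^i=(h-z^i)/\tau$. Writing $\mathsf S^i$ for the $i$-th column of $\mathsf S$, we get
$$\big(\partial_t+v\cdot\nabla+\tfrac12\Delta\big)v^i=\mu_t^{-1}\operatorname{div}(\mu_t\mathsf S^i)=:F^i_t.\tag{12}$$

### B.2. Proof of Lemma 8

**Interior times.** We work under $\mathrm M^\pi$ and fix $0<r<s<T$. Expand the Stratonovich integral $\int_r^s\mathsf S^i\circ dX$ in Itô form, once forward and once backward in time. The integral changes sign under time reversal, and $v+\tilde v=\nabla\log\mu_t$. Adding the two expansions gives
$$\int_r^sF^i_t(X_t)\,dt=-I^i-\hat I^i.$$
Here $I^i$ and $\hat I^i$ are the Itô integrals of $\mathsf S^i$ against the forward and backward Brownian motions. We have $\mathbb E[I\mid\mathcal F_r]=0$ and $\|\hat I\|^2\le\mathcal E(\pi)$. Itô's formula and (12) then yield
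$$\big\|v_r(X_r)-\mathbb E[v_s(X_s)\mid\mathcal F_r]\big\|\le\sqrt{\mathcal E(\pi)}.\tag{13}$$

**Boundary values.** We claim that $v_t(X_t)$ converges in $L^1(\mathrm M^\pi)$ to $v_0(X_0)$ as $t\to0$, and to $v_T(X_T)$ as $t\to T$.

Let $\sigma^2=t\tau/T$ and $\zeta=(y-x)/T$, and let $\gamma_\sigma$ be the $N(0,\sigma^2I)$ density. Then
$$\mu_t(z)=\int\gamma_\sigma(z-x-t\zeta)\,d\pi,\qquad v_t\mu_t(z)=\int\Big(\zeta-\frac{z-x-t\zeta}\tau\Big)\gamma_\sigma(z-x-t\zeta)\,d\pi.$$
The $k$-th derivatives of $\gamma_\sigma$ have $L^1$ norm $O(\sigma^{-k})$, and $\zeta\in L^2(\pi)$. Taylor's formula gives, as $t\to0$ and up to errors $O(\sqrt t)$ in $L^1(dz)$,
$$\mu_t\simeq\gamma_\sigma*\mu,\qquad v_t\mu_t\simeq\gamma_\sigma*(v_0\mu),\qquad \nabla\mu_t\simeq\gamma_\sigma*\nabla\mu-t\,\nabla^2\gamma_\sigma*(v_0\mu).$$
The operators $t\nabla^2\gamma_\sigma*$ are uniformly bounded on $L^1$ and tend to zero on test functions. Hence they tend to zero on all of $L^1$. Also $\nabla\mu\in L^1$ by Assumption 1. So, in $L^1(dz)$,
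$$\mu_t\to\mu,\qquad v_t\mu_t\to v_0\mu,\qquad \tilde v_t\mu_t=\nabla\mu_t-v_t\mu_t\to(-\nabla U_\mu-v_0)\,\mu.$$
For bounded continuous $\phi$, it follows that $\mathbb E|v_t(X_t)-\phi(X_t)|\to\int|v_0-\phi|\,d\mu$, while $\phi(X_t)\to\phi(X_0)$. Approximating $v_0$ by such $\phi$ proves the claim at $t=0$. The same argument applies to $\tilde v_t$, and after time reversal it is the claim at $t=T$.

Now let $s\to T$ in (13). Fatou's lemma gives $\|v_r(X_r)-N_r\|\le\sqrt{\mathcal E(\pi)}$. Conditioning on $\mathcal F_0$ and letting $r\to0$ gives the same bound at $r=0$. Finally, $\mathcal E$ is invariant under time reversal, so the reversed condition holds too. ∎

### B.3. Proof of Lemma 10

By time reversal and Lemma 6, it suffices to bound the integral over $[T/2,T]$ and double the result. For $m\in\mathbb R^d$ and $R>0$, put
$$\chi=(X_0-m)\mathbf 1_{\{|X_0-m|>R\}}.$$
Let $\mathsf A,\mathsf B$ be the matrices associated with the components of $\chi$. Conditioning on $(X_0,X_t)$ shows that
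$$t\,\mathsf S_t(X_t)=\mathbb E\big[(X_0-m-\chi)\otimes w_t\mid X_t\big]+\mathsf B_t(X_t)^{\mathsf T}.$$
The first term has norm at most $R\|w_t\|$. If the supports lie in balls of radius $R$, take $m$ to be the centre of the ball for $\mu$. Then $\chi=0$, and the integral over $[T/2,T]$ is at most $8R^2D(\pi)/T^2$. This proves the second assertion.

In general, the Cauchy–Schwarz inequality gives $t^2\|\mathsf A_t(X_t)\|^2\le\|X_0-m\|_4^2\,\|\chi\|_4^2$. By (11),
$$\int_{T/2}^T\|\mathsf B_t(X_t)\|^2dt\le\|\chi\|^2+\frac1T\|X_0-m\|_4^2\,\|\chi\|_4^2.$$
Therefore
$$\int_{T/2}^T\|\mathsf S_t(X_t)\|^2dt\le\frac8{T^2}\Big[2R^2D(\pi)+\|\chi\|_4^2\Big(1+\frac{\|X_0-m\|_4^2}T\Big)\Big].$$
Take $m=\mathbb EX_0$. Gaussian concentration for $\alpha$-strongly log-concave measures states that
$$\mathbb P\big(|X_0-m|>\sqrt{d/\alpha}+r\big)\le e^{-\alpha r^2/2}.$$
In particular $\|X_0-m\|_8^2\le Cd/\alpha$. Choose $R=(\sqrt d+\sqrt{8\ell})/\sqrt\alpha$. Then $R^2\le16(d+\ell)/\alpha$, and Hölder's inequality gives $\|\chi\|_4^2\le C(d/\alpha)e^{-\ell}$. The first assertion follows. ∎

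## Appendix C. The torus and a Gaussian example

### C.1. Proof of Theorem 4

**(i)** Let $p_t$ be the heat kernel of the torus. Lemma 6 holds on the torus with the same proof, and Girsanov's theorem gives $D(\pi)=\mathrm{KL}(\mathrm P^\pi\mid\mathrm M^\pi)$. Since $\mathrm M^\pi$ is Markov, data processing bounds $D(\pi)$ below by the conditional mutual information $I(X_0;X_T\mid X_{T/2})$ under $\mathrm P^\pi$.

Let $q(z|x,y)=p_{T/2}(x,z)p_{T/2}(z,y)/p_T(x,y)$. Write $p(x,z)$, $p(z,y)$ and $p(z)$ for the marginals of $\pi(x,y)q(z|x,y)$. The function $\Phi(s,s')=s\log(s/s')-s+s'$ is nonnegative and $1$-homogeneous. Hence
$$I(X_0;X_T\mid X_{T/2})=\iiint q(z|x,y)\,\Phi\big(\pi(x,y),\,k_z(x,y)\big)\,dx\,dy\,dz,$$
where
$$k_z(x,y)=\frac{p(x,z)}{p_{T/2}(x,z)}\cdot\frac{p(z,y)}{p(z)\,p_{T/2}(z,y)}\cdot p_T(x,y).$$
The first two factors are comparable to $\mu(x)$ and $\nu(y)$. So $\log(\pi^\star/k_z)$ is a sum of integrable functions of $x$ and of $y$, and
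$$\iint\Phi(\pi,k_z)=\mathcal H(\pi)+\iint\Phi(\pi^\star,k_z)\ge\mathcal H(\pi).$$
Thus $D(\pi)\ge L^d(\min q)\,\mathcal H(\pi)$.

In dimension one, with $T\le L^2$,
$$p_{T/2}\ge\frac{e^{-L^2/(4T)}}{\sqrt{\pi T}},\qquad p_T\le\frac1{\sqrt{2\pi T}}+\frac1L\le\frac{1.4}{\sqrt T}.$$
So $L\min q\ge e^{-L^2/(2T)}/4.4\ge e^{-2L^2/T}$. Taking products over coordinates and applying Lemma 6 proves (i).

**(ii)** It suffices to treat $d=1$, using the optimal plan in the other coordinates. Let $\xi\sim N(0,T)$, and let $X$ be uniform and independent of $\xi$. Let $\pi_\omega$ be the law of $(X,X+\omega+\xi)$ modulo $L$, so that $\pi^\star=\pi_0$.

A bridge on the circle with displacement $r$ has a lift to $\mathbb R$ with mean displacement $m(r)=\mathbb E[\xi\mid\xi\equiv r\bmod L]$. By translation invariance, the Markovian drift of $\mathrm P^{\pi_\omega}$ is constant in space. Its time integral is therefore the mean lifted displacement. So IMF maps $\pi_\omega$ to $\pi_{\Theta(\omega)}$, where $\Theta(\omega)=\mathbb E\,m(\omega+\xi)$.

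The map $\Theta$ is smooth and odd. Gaussian integration by parts gives
$$\Theta'(0)=\frac{\mathbb E[\xi\,m(\xi)]}T=1-\frac{\|\xi-m(\xi)\|^2}T\in(0,1).$$
The conditional mean $m(\xi)$ is at least as close to $\xi$ in $L^2$ as the representative of $\xi$ in $[-L/2,L/2)$. Hence
$$1-\Theta'(0)\le\frac4T\,\mathbb E\big[\xi^2\mathbf 1_{\{|\xi|\ge L/2\}}\big]\le\frac4T\,e^{-L^2/(16T)}\,\mathbb E\big[\xi^2e^{\xi^2/(4T)}\big]\le12\,e^{-L^2/(16T)}.$$
For small $\omega_0\neq0$, the iterates $\omega_n$ tend to $0$ with $\omega_{n+1}/\omega_n\to\Theta'(0)$. Since $\mathcal H(\pi_\omega)\asymp\omega^2$ near $0$, we get $\mathcal H(\pi^n)^{1/n}\to\Theta'(0)^2$. ∎

### C.2. Proof of Proposition 5

Identify $\mathbb R^2$ with $\mathbb C$. For $|c|<1$, let $\pi_c$ be the Gaussian coupling with $\mathbb E[Y|X]=cX$. Then $\pi^\star=\pi_{c_\star}$ with $c_\star=\sqrt{1+T^2/4}-T/2$.

Put $s=t/T$ and $\lambda=T-2+2\operatorname{Re}c$. Under $\mathrm P^{\pi_c}$, the variable $X_t$ has covariance $(1+\lambda s(1-s))I$, and
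$$v_t(z)=\frac{c-1-\lambda s}{T\,(1+\lambda s(1-s))}\,z.$$
Integrating in time and using the symmetry $s\mapsto1-s$, we find that IMF maps $c$ to
$$\exp\big((i\operatorname{Im}c-T/2)\,J(c)\big),\qquad J(c)=\int_0^1\frac{ds}{1+\lambda s(1-s)}.$$
The fixed point equation gives $J(c_\star)=\frac2T\operatorname{arsinh}\frac T2\ge1-T^2/24$.

Start from $c_0$ close to $c_\star$ with $\operatorname{Im}c_0\ne0$. Since $\mathcal H(\pi^n)$ is nonincreasing, $c_n$ stays close to $c_\star$, and so $\operatorname{Im}c_n\neq0$ for all $n$. By Theorem 1, $c_n\to c_\star$. Hence $\operatorname{Im}c_{n+1}/\operatorname{Im}c_n\to c_\star J(c_\star)$. Comparing conditional means gives $\mathcal H(\pi_c)\ge|c-c_\star|^2$. Therefore
$$\liminf_n\mathcal H(\pi^n)^{1/n}\ge(1-T/2)^2(1-T^2/24)^2\ge1-2T.\qquad∎$$
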